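\documentclass[12pt,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem*{Theorem}{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\xr}[1]{\xrightarrow{\;#1\;}}
\DeclareMathOperator{\End}{End}
\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}
\begin{document}

\title{Nonisomorphic octahedra by rescaling one morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Take any Verdier octahedron on $\Z/8\xr{2}\Z/8\xr{2}\Z/8$ in the derived category of
abelian groups, and change the sign of the connecting morphism of the composite. The
result is a Verdier octahedron on the same base that is not isomorphic to the first.
Rescaling in this way gives a short proof of K\"unzer's theorem on $n$-triangles, for all
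$n\ge 3$, in which no cone is calculated.
\end{abstract}

{\footnotesize\tableofcontents}
\setlength{\parskip}{1.1ex}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Does the base determine a Verdier octahedron?}

In a triangulated category, two composable morphisms $f$ and $g$ have three cones: those
of $f$, of $g$ and of their composite. The octahedral axiom of {\sc Verdier} \cite{Ve}
links these cones by a fourth distinguished triangle. The resulting diagram is a
{\it Verdier octahedron} with {\it base} $(f,g)$.

Each cone is unique up to isomorphism. {\sc K\"unzer} \cite[\S 3]{K2} showed that the
octahedron is not. This remains so if the octahedron is required to be {\it good}, that
is, if the two further triangles that {\sc Beilinson}, {\sc Bernstein} and {\sc Deligne}
attach to it \cite[1.1.13]{BBD} are required to be distinguished.

We shall see that any object $M$ with endomorphism ring $\Z/p^3$, where $p$ is a prime,
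produces this phenomenon. In an arbitrary octahedron on $M\xr{p}M\xr{p}M$, it is enough to
multiply a single morphism by $1-p$. This is done in \S\ref{SecOct}, which can be read on
its own.

\subsection{Do the faces detect an $n$-triangle?}

Triangles and octahedra are the cases $n=2$ and $n=3$ of {\it periodic $n$-pretriangles}.
A Heller triangulation singles out some of these as {\it $n$-triangles}, and an
$n$-triangle is determined by its base; cf.\ \S\ref{SecSetting}. The full result of
\cite{K2} says that for no $n\ge 3$ can $n$-triangles in general be recognised from their
faces.

\subsubsection{The result}

\begin{Theorem}
Let $n\ge 3$ and let $p$ be a prime. Let $M$ be an object of an additive category $\Cl$
such that $\End M=\Z/p^n$.
\begin{itemize}
\item[{\rm (1)}] Suppose that $\Cl$ is Heller triangulated and that idempotents split in
$\Cl$. Then $M\xr{p}\cdots\xr{p}M$, with $n$ terms, is the base of an $n$-triangle $X$ and
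of a periodic $n$-pretriangle $\tilde X$ with the following properties. For every
injective periodic monotone map $d:\bD_{n-1}\to\bD_n$, the face $\tilde Xd^\#$ is an
$(n-1)$-triangle. There is no periodic isomorphism $X\to\tilde X$, and $\tilde X$ is not
an $n$-triangle.
\item[{\rm (2)}] Suppose that $\Cl$ is Verdier triangulated and that $n=3$. For every
Verdier octahedron $X$ on $M\xr{p}M\xr{p}M$, there is a Verdier octahedron $\tilde X$ on
the same base that is not isomorphic to $X$. If $X$ is good, then so is $\tilde X$.
\end{itemize}
\end{Theorem}

The hypotheses are met by $M=\Z/p^n$ in the stable category of $\Z/p^{2n}$-modules, which
is the setting of \cite{K2}. There, $X$ in (2) can be chosen to be good; cf.\
\S\ref{SecM}.

\subsubsection{Consequences}

Consider the periodic $n$-pretriangles all of whose faces are $(n-1)$-triangles. By (1),
they are not determined by their bases, and a morphism of bases, even an identity, need
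not extend to a periodic morphism. The same follows for the larger class of
\cite[1.1.14]{BBD}, in which only the restrictions to $\bD_2$ have to be distinguished.
These are the conclusions drawn in \cite[\S 0.2.2]{K2}.

\subsection{Earlier work}

The existence of such examples and the choice of the base are due to {\sc K\"unzer}, who
credits {\sc Neeman} with predicting a counterexample. He found his pair of diagrams with
computer help and gives it by matrices. To recognise the first diagram as an $n$-triangle,
he folds a $(2n-1)$-triangle and, in an appendix, transports a Heller triangulation to the
classical stable category. Faces and nonisomorphy are then treated by matrix calculations.

{\sc Canonaco} and {\sc Ornaghi} \cite[Prop.\ 2.2]{CO} adapt the case $n=3$ to the derived
category of a polynomial ring, again with explicit matrices and along the lines of
K\"unzer's argument. We use the word ``good'' as they do. {\sc Vandervorst} \cite{Va}
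obtains two octahedra on one base that are not isomorphic as chain systems in his sense,
by transporting one triangle along an automorphism of one of its terms.

Rescaling distinguished triangles by a central unit is an old device for changing a
triangulation. See {\sc Heller} \cite[\S 16]{He} and {\sc Balmer} \cite{Ba}, and
\cite{CIL} for a recent application to the octahedral axiom.

What we add is the observation that K\"unzer's example is such a rescaling
(Remark~\ref{RemCompare}), and a proof of its properties from exactness alone. Since this
proof works for every $X$ on the given base, no particular $n$-triangle has to be
constructed or recognised. So the matrices, the folding and the transport of structure are
no longer needed. No result of \cite{K2} is used.

\subsection{Notations and conventions}

{\footnotesize
\begin{itemize}
\item[(i)] As in \cite{K1,K2}, the composite of $\xr{f}\;\xr{g}$ is written $fg$. The shift
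is an additive automorphism, written $Y\mapsto Y^{+1}$ and $f\mapsto f^{+1}$.
\item[(ii)] An integer also stands for that multiple of an identity morphism. We write
$[a,b]=\{z\in\Z : a\le z\le b\}$. Throughout, $p$ is a prime.
\item[(iii)] A sequence $\xr{f}\;\xr{g}$ is {\it exact} if $fg=0$ and if every $t$ with
$ft=0$ is of the form $t=gs$. Any two consecutive morphisms of a distinguished triangle,
continued by the shift, form an exact sequence.
\end{itemize}}

\section{The setting}
\label{SecSetting}

\subsection{Periodic $n$-pretriangles}

We recall the language of \cite[\S 1]{K1}. Let $\bD_n$ be the ordered set $\Z$ with the
shift $\alpha^{+1}:=\alpha+n+1$. The {\it strip} $\bD_n^\#$ consists of the pairs
$\beta/\alpha$ with $\alpha\le\beta\le\alpha^{+1}$, ordered componentwise. It carries the
shift $(\beta/\alpha)^{+1}:=\alpha^{+1}/\beta$. Each position in the strip is, in a unique
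way, an iterated shift of a position $j/i$ with $0\le i\le j\le n$.

An {\it $n$-pretriangle} is a commutative diagram $X$ on $\bD_n^\#$ that vanishes at all
$\alpha/\alpha$ and $\alpha^{+1}/\alpha$, and for which the sequences
\[
X_{\gamma/\alpha}\longrightarrow X_{\gamma/\beta}\oplus X_{\delta/\alpha}
\longrightarrow X_{\delta/\beta}
\qquad(\alpha\le\beta\le\gamma\le\delta\le\alpha^{+1}),
\]
formed from the morphisms of $X$ with one sign inserted, are exact. Its {\it base} is
$X_{1/0}\to\cdots\to X_{n/0}$. It is {\it periodic} if shifting positions amounts to
applying the shift functor, on objects and on morphisms. A morphism $\ph$ between periodic
$n$-pretriangles is {\it periodic} if $\ph_{\xi^{+1}}=(\ph_\xi)^{+1}$ for all positions
$\xi$.

A monotone map $d:\bD_m\to\bD_n$ is {\it periodic} if it commutes with the shifts.
Restricting $X$ along $d$ gives an $m$-pretriangle $Xd^\#$. If $m=n-1$ and $d$ is
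injective, we call $Xd^\#$ a {\it face}. The image of $d$ then omits exactly one residue
class $k\in[0,n]$ modulo $n+1$, and $Xd^\#$ is what remains of $X$ after deleting all
positions that have an index in this class.

\subsection{Heller triangulations}
\label{SecHeller}

We need only the following general properties of a Heller triangulated category
\cite[Def.\ 1.5]{K1} in which idempotents split.
\begin{itemize}
\item[(H1)] Every diagram $Y_1\to\cdots\to Y_n$ is the base of an $n$-triangle
\cite[Lem.\ 3.1]{K1}.
\item[(H2)] The faces of an $n$-triangle are $(n-1)$-triangles \cite[Lem.\ 3.4.(1)]{K1}.
\item[(H3)] A periodic $n$-pretriangle that is periodically isomorphic to an $n$-triangle
is an $n$-triangle \cite[Lem.\ 3.4.(4)]{K1}.
\item[(H4)] Two $n$-triangles on the same base are periodically isomorphic
\cite[Lem.\ 3.4.(6)]{K1}.
\item[(H5)] The $2$-triangles form a Verdier triangulation, in which any two composable
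morphisms are the base of a good octahedron \cite[Prop.\ 3.6 and \S 3.4]{K1}.
\end{itemize}
By (H5), every morphism extends to a $2$-triangle. So the category is {\it closed} in the
terminology of \cite{K2}.

\subsection{An object with endomorphism ring $\Z/p^n$}
\label{SecM}

\begin{Remark}
\label{RemM}
There is a Heller triangulated category in which idempotents split and which contains an
object $M$ with $\End M=\Z/p^n$.
\end{Remark}

\begin{proof}
The finitely generated $\Z/p^{2n}$-modules form a Frobenius category. So their category
modulo projectives is equivalent to a Heller triangulated category
\cite[\S 0.3, Cor.\ 4.7]{K1}. The two remaining assertions are invariant under
equivalence. Idempotents split, since each object is a finite direct sum of objects with
local endomorphism rings. Let $M:=\Z/p^n$. A homomorphism from $M$ to a free module $F$
has its image in $p^nF$, and every homomorphism $F\to M$ vanishes on $p^nF$. Hence the
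stable endomorphism ring of $M$ is $\Z/p^n$.
\end{proof}

For part (2) of the Theorem, one may just as well take $M=\Z/p^3$ in the derived category
of abelian groups.

\section{Rescaling a periodic $n$-pretriangle}
\label{SecPre}

Let $n\ge 3$, let $\End M=\Z/p^n$, and put
\[
u:=1-p^{n-2}.
\]
Let $X$ be any periodic $n$-pretriangle with base $M\xr{p}\cdots\xr{p}M$.

\subsection{The construction}

For $1\le i\le j\le n$, the path $i/0\to j/0\to j/i\to 0^{+1}/i\to 0^{+1}/j$ gives a
sequence
\begin{equation}
\label{EqExact}
M\xr{p^{j-i}}M\xr{\iota_{j/i}}X_{j/i}\xr{\pi_{j/i}}M^{+1}\xr{p^{j-i}}M^{+1}.
\end{equation}
It is exact at its three inner terms, since $X$ vanishes at $i/i$, at $0^{+1}/0$ and at
$j/j$. In particular, $p^{j-i}$ annihilates $\iota_{j/i}$ and $\pi_{j/i}$. Hence
\begin{equation}
\label{EqFix}
u\,\iota_{j/i}=\iota_{j/i}\quad\text{and}\quad u\,\pi_{j/i}=\pi_{j/i}
\qquad\text{whenever } j/i\ne n/1.
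\end{equation}
Moreover, the endomorphism $p^n$ of $X_{j/i}$ factors over $\pi_{j/i}$, so that $p^{2n}=0$
on $X_{j/i}$. Thus $u$ is invertible on every entry of $X$.

Let $w(\xi)$ be the integer $z$ such that the position $\xi$ is the $z$-fold shift of some
$j/i$ with $0\le i\le j\le n$. Define $\tilde X$ to have the same objects as $X$, with each
morphism $X_\xi\to X_\eta$ multiplied by $u^{w(\eta)-w(\xi)}$. The family
$(u^{w(\xi)})_\xi$ is an isomorphism of diagrams $X\to\tilde X$, though not a periodic
one. So $\tilde X$ is an $n$-pretriangle. It is periodic since $w(\xi^{+1})=w(\xi)+1$.

Thus $\tilde X$ agrees with $X$ on the positions $j/i$ with $0\le i\le j\le n$, in
particular on the base, and it has $u\pi_{j/i}$ in place of $\pi_{j/i}$.

\begin{aside}
By (\ref{EqFix}), only one arrow between neighbouring positions is affected, up to shift,
namely $\pi_{n/1}$. The factor $u$ can be pushed from there along the base, and it
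disappears as soon as it meets a morphism $p^2$. This is the idea of the next proof.
\end{aside}

\subsection{The faces are isomorphic}

\begin{Lemma}
\label{LemFaces}
For each injective periodic monotone map $d:\bD_{n-1}\to\bD_n$, there is a periodic
isomorphism $Xd^\#\to\tilde Xd^\#$.
\end{Lemma}

\begin{proof}
Let $k\in[0,n]$ be the class omitted by $d$. We name positions as in $X$. By periodicity,
it suffices to consider the arrows that start at some $j/i$ with $0\le i<j\le n$ and raise
one index to the next value not omitted.

{\it Case $k=0$.} Of these arrows, only those of the form $X_{n/i}\to X_{1^{+1}/i}$ are
multiplied by $u$. If $i=1$, the target is zero. If $i>1$, the arrow factors over
$\pi_{n/i}$, and so it is unchanged by (\ref{EqFix}). Hence $Xd^\#=\tilde Xd^\#$.

{\it Case $k\in[1,n]$.} Put $\ph_{j/0}:=u$ for $j<k$, put $\ph_{j/i}:=1$ at the other
remaining positions with $0\le i\le j\le n$, and extend periodically. There are three kinds
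of arrows to check.
\begin{itemize}
\item If $1<k<n$, the arrow $X_{(k-1)/0}\to X_{(k+1)/0}$ requires $up^2=p^2$ on $M$. This
holds since $p^n=0$ on $M$.
\item For $j<k$, the arrow $\iota_{j/i}$ requires $u\iota_{j/i}=\iota_{j/i}$. This holds by
(\ref{EqFix}), since $j<n$.
\item The arrow $\pi_{j/i}$ requires $\pi_{j/i}\,\ph_{i/0}^{+1}=u\pi_{j/i}$. For $i<k$, this
holds by definition. For $i>k$, it holds by (\ref{EqFix}), since $i>1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The diagrams are not isomorphic}

\begin{Lemma}
\label{LemNonIso}
For every periodic morphism $\ph:X\to\tilde X$, the entry $\ph_{n/0}\in\Z/p^n$ is divisible
by $p$. In particular, $\ph$ is not an isomorphism.
\end{Lemma}

\begin{proof}
Choose integers $a$ and $b$ with $\ph_{n/0}=a$ and $\ph_{1/0}=b$. Since $\ph$ commutes with
the arrows of the base, we have $pa=pb$ in $\Z/p^n$. Write $\pi_i:=\pi_{n/i}$, and consider
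the following commutative part of $X$.
\[
\xymatrix{
X_{n/1}\ar[r]^{v_1}\ar[d]_{\pi_1} & X_{n/2}\ar[r]^-{v_2}\ar[d]_{\pi_2} &
\cdots\ar[r]^-{v_{n-1}} & X_{n/n}=0\ar[d]_{\pi_n}\\
M^{+1}\ar[r]^{p} & M^{+1}\ar[r]^-{p} & \cdots\ar[r]^-{p} & M^{+1}
}
\]
For $i\in[1,n]$, we have $\iota_{n/i}(\ph_{n/i}-a)=0$. So by (\ref{EqExact}),
\[
\ph_{n/i}=a+\pi_is_i\qquad\text{for some } s_i:M^{+1}\to X_{n/i}.
\]
For $i<n$, the equation $\ph_{n/i}\,v_i=v_i\,\ph_{n/(i+1)}$ now reads
$\pi_i(s_iv_i-ps_{i+1})=0$. By (\ref{EqExact}), the morphism $s_iv_i-ps_{i+1}$ is divisible
by $p^{n-i}$. Its composite with $\pi_{i+1}$ therefore vanishes, which means that
$p\,s_i\pi_i=p\,s_{i+1}\pi_{i+1}$. As $\pi_n=0$, we conclude that
\[
p\,s_1\pi_1=0.
\]
At the rescaled arrow, periodicity of $\ph$ gives $\ph_{n/1}\,(u\pi_1)=\pi_1b$, that is,
\[
\pi_1\big(u(a+s_1\pi_1)-b\big)=0.
\]
By (\ref{EqExact}), the expression in the outer parentheses is divisible by $p^{n-1}$ in
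$\End M^{+1}=\Z/p^n$. Multiplying it by $p$, we get $pua=pb=pa$. Hence
$p^{n-1}a=p(1-u)a=0$ in $\Z/p^n$.
\end{proof}

\begin{proof}[Proof of part {\rm (1)} of the Theorem]
By (H1), we may take $X$ to be an $n$-triangle. By Lemma~\ref{LemFaces}, (H2) and (H3), all
faces of $\tilde X$ are $(n-1)$-triangles. By Lemma~\ref{LemNonIso}, there is no periodic
isomorphism $X\to\tilde X$. By (H4), it follows that $\tilde X$ is not an $n$-triangle.
\end{proof}

The following comparison is not needed for the Theorem.

\begin{Remark}
\label{RemCompare}
If $X$ is the diagram so named in {\rm\cite[\S 2.2]{K2}}, then our $\tilde X$ is
periodically isomorphic to the diagram named $\tilde X$ there.
\end{Remark}

\begin{proof}
Take $\tau:=\left(\begin{smallmatrix}u&0\\ p^{n-3}&1\end{smallmatrix}\right)$ on
$X_{n/1}=\Z/p^{n-1}\oplus\Z/p^{n+1}$, and the identity at the other positions $j/i$ with
$0\le i\le j\le n$. For the four arrows adjacent to $n/1$, we have
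\[
\left(\begin{smallmatrix}1&p\end{smallmatrix}\right)\tau
=\left(\begin{smallmatrix}1&p\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)\tau
=\left(\begin{smallmatrix}p&0\\p^{n-3}&1\end{smallmatrix}\right),\quad
\tau\left(\begin{smallmatrix}1&0\\-p^{n-3}&p\end{smallmatrix}\right)
=\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right),\quad
\tau\left(\begin{smallmatrix}-p\\1\end{smallmatrix}\right)
=u\left(\begin{smallmatrix}-p\\1\end{smallmatrix}\right).\qedhere
\]
\end{proof}

\section{Rescaling a Verdier octahedron}
\label{SecOct}

\begin{aside}
We prove part (2) of the Theorem. The argument is that of \S\ref{SecPre} for $n=3$, written
out using Verdier's axioms only.
\end{aside}

Let $\Cl$ be a Verdier triangulated category. A Verdier octahedron on
$X_1\xr{f}X_2\xr{g}X_3$, with $h:=fg$, consists of distinguished triangles
$(f,\iota_f,\pi_f)$, $(g,\iota_g,\pi_g)$, $(h,\iota_h,\pi_h)$, with cones $Z_f$, $Z_g$,
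$Z_h$, and a distinguished triangle
\[
Z_f\xr{m}Z_h\xr{v}Z_g\xr{\pi_g\iota_f^{+1}}Z_f^{+1},
\]
such that
\[
\iota_fm=g\iota_h,\qquad \iota_hv=\iota_g,\qquad m\pi_h=\pi_f,\qquad v\pi_g=\pi_hf^{+1}.
\]
An isomorphism of octahedra consists of isomorphisms $\ph_1,\ph_2,\ph_3,\ph_f,\ph_g,\ph_h$
between the six pairs of objects that, together with their shifts, commute with all these
morphisms.

Let $\End M=\Z/p^3$ and $u:=1-p$. Let $X$ be any Verdier octahedron with $X_1=X_2=X_3=M$
and $f=g=p$. One exists by the octahedral axiom.
\[
\xymatrix@R=6mm{
 & & & M^{+1}\\
 & & Z_g\ar[r]^{\pi_g} & M^{+1}\ar[u]_p\\
 & Z_f\ar[r]^m & Z_h\ar[r]^{\pi_h}\ar[u]^v & M^{+1}\ar[u]_p\\
M\ar[r]^p & M\ar[r]^p\ar[u]^{\iota_f} & M\ar[u]^{\iota_h} &
}
\]
Let $\tilde X$ arise from $X$ by replacing $\pi_h$ with $u\pi_h$. For $p=2$, this is a change
of sign. Consecutive morphisms of a distinguished triangle compose to zero, so $p$
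annihilates $\iota_f$, $\pi_f$ and $\pi_g$.

\begin{Lemma}
\label{LemOct}
The diagram $\tilde X$ is a Verdier octahedron.
\end{Lemma}

\begin{proof}
The two relations that involve $\pi_h$ persist, since $u\pi_f=\pi_f$ and $u\pi_g=\pi_g$.
Three of the four triangles are unchanged. On $M$, the integer $u$ is invertible and
$up^2=p^2$. So $(u,1,1)$ is an isomorphism from the distinguished triangle
$(p^2,\iota_h,\pi_h)$ to $(p^2,\iota_h,u\pi_h)$.
\end{proof}

\begin{Lemma}
\label{LemOctNonIso}
There is no isomorphism from $X$ to $\tilde X$.
\end{Lemma}

\begin{proof}
Assume that $\ph$ is one, and choose integers $a$ and $b$ with $\ph_3=a$ and $\ph_1=b$.
Commutativity on the base gives $pa=pb$ in $\Z/p^3$. Since $\iota_h(\ph_h-a)=0$ and
$\iota_g(\ph_g-a)=0$, we can write
\[
\ph_h=a+\pi_hs,\qquad \ph_g=a+\pi_gt.
\]
From $\ph_hv=v\ph_g$ we get $\pi_h(sv-pt)=0$. So $sv-pt$ is divisible by $p^2$, and $sv$ is
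divisible by $p$. Hence $p\,s\pi_h=sv\pi_g=0$.

From $\ph_h(u\pi_h)=\pi_hb$ we get $\pi_h\big(u(a+s\pi_h)-b\big)=0$. So $u(a+s\pi_h)-b$ is
divisible by $p^2$ in $\End M^{+1}=\Z/p^3$. Multiplying by $p$ gives $pua=pb=pa$, that is,
$p^2a=0$ in $\Z/p^3$. This contradicts the invertibility of $\ph_3=a$.
\end{proof}

The two further triangles of \cite[1.1.13]{BBD} are
\[
X_2\xr{\left(\begin{smallmatrix}g&\iota_f\end{smallmatrix}\right)}X_3\oplus Z_f
\xr{\left(\begin{smallmatrix}\iota_h\\-m\end{smallmatrix}\right)}Z_h\xr{v\pi_g}X_2^{+1}
\]
and
\[
X_2\xr{\iota_fm}Z_h\xr{\left(\begin{smallmatrix}v&-\pi_h\end{smallmatrix}\right)}
Z_g\oplus X_1^{+1}\xr{\left(\begin{smallmatrix}\pi_g\\f^{+1}\end{smallmatrix}\right)}X_2^{+1}.
\]

\begin{Remark}
\label{RemGood}
If $X$ is good, then so is $\tilde X$.
\end{Remark}

\begin{proof}
The first triangle is the same for $X$ and $\tilde X$. For the second, take $u$ on $X_2$
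and on $X_1^{+1}$, and take $1$ on $Z_h$ and on $Z_g$. Since $u\iota_f=\iota_f$ and
$u\pi_g=\pi_g$, this is an isomorphism from the triangle for $X$ to the triangle for
$\tilde X$.
\end{proof}

This completes the proof of the Theorem.

\begin{aside}
Let $K$ be a field. If $\Cl$ and its shift are $K[x]$-linear, the proof of the Theorem
goes through unchanged with $(K[x],x)$ in place of $(\Z,p)$. So it also applies to
$M=K[x]/x^3$ in the derived category of $K[x]$, the setting of \cite[Prop.\ 2.2]{CO}.
\end{aside}

{\footnotesize
\begin{thebibliography}{9}
\bibitem{Ba} {\sc Balmer, P.}, {\it Triangulated categories with several triangulations},
note, \texttt{www.math.ucla.edu/\~{}balmer/Pubfile/TriangulationS.pdf}.

\bibitem{BBD} {\sc Beilinson, A.\,A.; Bernstein, J.; Deligne, P.}, {\it Faisceaux pervers},
Ast\'erisque 100, 1982.

\bibitem{CO} {\sc Canonaco, A.; Ornaghi, M.}, {\it New examples of non-Fourier-Mukai exact
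functors via non-isomorphic octahedra}, arXiv:2601.21559, 2026.

\bibitem{CIL} {\sc Chen, X.-W.; Ivanov, S.\,O.; Liu, J.; Lu, X.-S.; Sosnilo, V.; Zhang, C.},
{\it Pretriangulated categories failing (TR4)}, arXiv:2608.09777, 2026.

\bibitem{He} {\sc Heller, A.}, {\it Stable homotopy categories}, Bull.\ Amer.\ Math.\ Soc.\
74, p.\ 28--63, 1968.

\bibitem{K1} {\sc K\"unzer, M.}, {\it Heller triangulated categories}, Homology Homotopy
Appl.\ 9 (2), p.\ 233--320, 2007; arXiv:math/0508565.

\bibitem{K2} {\sc K\"unzer, M.}, {\it Nonisomorphic Verdier octahedra on the same base},
arXiv:0708.0151, 2007.

\bibitem{Va} {\sc Vandervorst, R.}, {\it Representations of spectral systems over finite
distributive lattices}, arXiv:2611.27908, 2026.

\bibitem{Ve} {\sc Verdier, J.-L.}, {\it Cat\'egories d\'eriv\'ees, \'etat 0}, in SGA
$4\frac12$, Lecture Notes in Math.\ 569, p.\ 262--311, 1977.
\end{thebibliography}}

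\end{document}
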